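\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}

\title{A second-moment proof for\\ private singular vector computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Private Power Iteration, due to Hardt and Roth, approximates the top singular
vector of a matrix with an error governed by the coherence of the matrix
instead of its dimension. We give a short proof of this guarantee. Once the
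normalization is undone, the second moments of the iterates obey an exact
linear recursion, and convergence follows from this recursion by the
inequalities of Markov and Chebyshev. The resulting error bound is slightly
better than the original. We also show that the number of rounds printed in the
original theorem is too small for its conclusion to hold. The number we use is
optimal up to a constant when the spectral decay parameters are fixed.
\end{abstract}

\section{Introduction}

Power iteration is the most direct way to find the dominant singular vector of
a large matrix. When the entries are sensitive, it can be made differentially
private by adding Gaussian noise to each matrix-vector product. On worst-case
$n\times n$ inputs, privacy costs an additive error of order $\sqrt n$. Hardt
and Roth~\cite{HR13} discovered that their algorithm, Private Power Iteration
(PPI), does much better on matrices whose singular vectors have no large
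coordinates. Up to logarithms, it replaces $n$ by the \emph{coherence}
$\mu(A)$, which can be as small as~$1$.

The algorithm takes a few lines, but its analyses are longer. They follow the
normalized iterate, which is a nonlinear process, and they must keep it from
losing its correlation with the top singular vectors in any round. Is this
control of the whole trajectory needed? We show that it is not. Convergence
follows from computing two expectations at the final round.

\subsection{Our Results}

Let $A$ be a symmetric matrix with singular values
$\sigma_1\ge\dots\ge\sigma_n$. The decay assumption of~\cite{HR13} is that
$\sigma_k\le(1-\gamma/2)\sigma_1$ for some $k$ and some $\gamma>0$. It allows
$\sigma_2$ to be arbitrarily close to $\sigma_1$.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]\label{thm:informal}
PPI is $(\epsilon,\delta)$-differentially private. If $A$ satisfies the decay
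assumption and $\sigma_1\le\mathrm{poly}(n)$, then with suitable inputs PPI
returns, with probability $8/10$, a unit vector $x$ with
\[
\|Ax\|\ \ge\ \sigma_1-O\left(\frac{k\sqrt{\mu(A)\log(1/\delta)}\,\log n}{\epsilon\gamma}\right).
\]
\end{theorem}

This is the main theorem of~\cite{HR13} (Theorem~1.1 there, made formal in
Theorem~4.4), with the same algorithm, decay assumption and success probability.
The formal bound there has a further factor $4\log\sigma_1$.
Corollary~\ref{cor:hr} recovers that bound for all $\sigma_1$, however large.

One part of the original statement has to be corrected. It runs PPI for
$T=4\log\sigma_1$ rounds, and with this value it is false. To reach
$\|Ax\|\ge(1-\beta)\sigma_1$ we use $T=O(k/\beta+\log(n)/\gamma)$ rounds, and
neither term can be dropped.

\begin{theorem}[Informal; see Theorem~\ref{thm:lower}]
Even for $\mu(A)=1$, $\gamma=1$ and $k\le3$, PPI needs $\Omega(1/\beta+\log n)$
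rounds to reach $(1-\beta)\sigma_1$ with probability $8/10$.
\end{theorem}

Thus the running time is nearly linear in the input size for fixed $k$,
$\gamma$ and $\beta$, but it must grow with $1/\beta$. In the extreme case
$T>n^7/20$, the longer run also leads us to raise the coherence threshold given
to PPI, at no cost in the original error bound.

\subsection{Our Techniques}

Multiply the iterate by all the normalizing factors that were divided out of
it. The resulting vector $z_t$ is obtained from $z_{t-1}$ by applying $A$ and
adding isotropic noise proportional to the current length. In an eigenbasis of
$A$, the second moment of each coordinate is therefore multiplied by the squared
eigenvalue and then increased by a fixed fraction of the total.

This recursion is all we use to prove convergence. With $\sigma_1$ scaled to
$1$, it shows that the total second moment falls from $n$ to $O(k)$. Hence the
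top coordinate absorbs little noise and stays close, in absolute value, to its
initial standard Gaussian value. Hence also $\|z_T\|^2-\|Az_T\|^2$ has small
expectation. Dividing one estimate by the other gives the result. There is no
potential function, stopping time or choice of an intermediate spectral gap, and
we never bound an individual noise vector.

Coherence enters separately, to show that the iterates have small coordinates.
Here we use the idea of~\cite{HR13} that their spectral coefficients carry
uniformly random signs.

\subsection{Related Work}

The proof in~\cite{HR13} treats the noise as adversarial. It tracks the ratio of
two projections of the iterate, distinguishes two ways in which this ratio can
stop falling, and finds a usable gap by a pigeonhole argument. Randomness of the
signs is proved by an induction on independence properties. Hardt and
Price~\cite{HP14} gave a cleaner analysis of the adversarial model through
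principal angles, and Balcan et al.~\cite{BDWY16} refined it. When a single
vector is iterated, these results need a gap between $\sigma_1$ and $\sigma_2$,
so they do not give Theorem~\ref{thm:informal}. Our proof of
Lemma~\ref{lem:flat}, through an orthogonal symmetry of the whole run, adapts an
argument that we recall from~\cite{HP14}. D'Orsi and Novikov~\cite{DN26} use a
different algorithm and a weaker notion of coherence to recover singular
subspaces under a gap condition.

The closest recent result is Ene and Nguyen's analysis~\cite{EN26} of power
iteration with Gaussian noise. Like ours, it uses the zero mean of the noise to
afford a long run, and unlike ours it needs no decay assumption. It combines a
logarithmic potential with a stopping time and Doob's inequality. It applies to
a random iterate for a positive semidefinite matrix, and succeeds with
probability $1/32$. For fixed $k$ and $\gamma$, its noise condition would cost
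an extra factor $\sqrt{\log n}$ in Theorem~\ref{thm:informal}.

Taking moments of unnormalized iterates is an established technique for
stochastic PCA, and we borrow it from that literature
\cite{Shamir16,JJKNS16,DHMRX17}. Gu, Kumar, Tian and Yang~\cite{GKTY26} recently
used it for a gap-free analysis of Oja's algorithm, with applications to
privacy. Their proof controls products of random matrices by majorization and
reaches the Rayleigh quotient through a multiscale reduction. Our contribution
is the observation that for PPI the second moments close into a scalar recursion
from which the guarantee of~\cite{HR13} can be read off directly. The privacy
proof is the standard moment calculation for Gaussian noise~\cite{BS16},
included for completeness.

\section{Preliminaries}

Throughout, $n\ge2$, $0<\epsilon\le1$ and $0<\delta\le1/2$. Logarithms are
natural and $\|\cdot\|$ is the Euclidean norm. We write $\|\cdot\|_\infty$ for
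the largest absolute entry of a vector or matrix, and $M^\top$ for a transpose.
As in~\cite{HR13}, the accuracy analysis concerns nonzero symmetric matrices
$A\in\R^{n\times n}$. The decay assumption then forces $2\le k\le n$ and
$\gamma\le2$. Numbered references to~\cite{HR13} are to the arXiv version.

\begin{definition}
Two matrices are \emph{neighbors} if they differ in one entry, or in one
mirrored pair of entries, by at most $1$ in each. An algorithm $M$ is
\emph{$(\epsilon,\delta)$-differentially private} if
$\Pr\{M(A)\in S\}\le e^\epsilon\,\Pr\{M(A')\in S\}+\delta$ for all neighbors
$A,A'$ and all events $S$.
\end{definition}

\begin{definition}
Given a singular value decomposition $A=U\Sigma V^\top$ with orthogonal
$U,V\in\R^{n\times n}$, the \emph{coherence} of $A$ is
$\mu(A)=n\max\{\|U\|_\infty^2,\|V\|_\infty^2\}\in[1,n]$.
\end{definition}

We need one tail bound.

\begin{fact}[Hoeffding's inequality and the Gaussian tail]\label{fact:tail}
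Let $s_1,\dots,s_n$ be independent uniform signs, or independent standard
Gaussians. If $\sum_ic_i^2\le v$, then
$\Pr\{|\sum_ic_is_i|>\tau\}\le2e^{-\tau^2/(2v)}$ for all $\tau>0$.
\end{fact}

\section{Convergence of power iteration with Gaussian noise}\label{sec:conv}

Fix $\rho>0$ and an integer $T\ge1$, and suppose that
$\sigma_k\le(1-\gamma/2)\sigma_1$. We study the iteration
\begin{equation}\label{eq:iter}
x_t'=Ax_{t-1}+g_t,\qquad x_t=x_t'/\|x_t'\|,
\end{equation}
where $x_0\sim N(0,1/n)^n$ and $g_t\sim N(0,\rho\sigma_1^2/n)^n$ are independent.
Dividing $A$ and the $g_t$ by $\sigma_1$ does not change the $x_t$, so we take
$\sigma_1=1$ in the calculations.

Put $r_0=\sqrt n$, $r_t=r_{t-1}\|x_t'\|$ and $z_t=r_tx_t$. Then $z_0$ is a
standard Gaussian vector and
\begin{equation}\label{eq:z}
z_t=Az_{t-1}+r_{t-1}g_t .
\end{equation}
Let $u_1,\dots,u_n$ be an orthonormal eigenbasis of $A$, with eigenvalues
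$\lambda_i=\pm\sigma_i$, and write
\[
a_i=\sigma_i^2,\qquad m_i(t)=\E\langle u_i,z_t\rangle^2,\qquad
f(t)=\sum_i m_i(t)=\E\|z_t\|^2 .
\]
We have $\E r_t^2=f(t)$, since both sides are $n$ for $t=0$ and $x_t$ is a unit
vector for $t\ge1$. As $g_t$ is centered and independent of the past,
\eqref{eq:z} gives
\begin{equation}\label{eq:rec}
m_i(0)=1,\qquad m_i(t)=a_i\,m_i(t-1)+\frac\rho n\,f(t-1).
\end{equation}
The total effect of the noise will be measured by
\[
\omega=4\rho\left(\frac{kT}{n}+\frac1\gamma\right).
\]

\begin{lemma}[Second Moments]\label{lem:moments}
If $\omega\le1$, then $f(t)\le4k+n(1-\gamma/4)^t$ for $0\le t\le T$, and
$\frac\rho n\sum_{t<T}f(t)\le\omega$.
\end{lemma}

\begin{proof}
We use induction on $t$, starting from $f(0)=n$. If the first bound holds at all
times before $t\le T$, summing it gives $\frac\rho n\sum_{s<t}f(s)\le\omega$.
For $t=T$ this is the second bound. Since $a_i\le1$, it also follows from
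\eqref{eq:rec} that $m_i(t-1)\le1+\omega\le2$ for every $i$. Now sum
\eqref{eq:rec} over $i$, using $a_i\le1-\gamma/2$ for $i\ge k$ and
$\rho\le\gamma/4$:
\[
f(t)\le\Big(1-\frac\gamma2+\rho\Big)f(t-1)+\frac\gamma2\sum_{i<k}m_i(t-1)
\le\Big(1-\frac\gamma4\Big)f(t-1)+\gamma k .
\]
The right side is at most $4k+n(1-\gamma/4)^t$.
\end{proof}

\begin{lemma}[Convergence]\label{lem:conv}
If $\omega\le10^{-6}$ and $T\ge8\log(n)/\gamma$, then with probability at least
$9/10$,
\[
\|Ax_T\|\ge\big(1-10^6k(1/T+\rho)\big)\,\sigma_1 .
\]
\end{lemma}

\begin{proof}
Let $D=\|z_T\|^2-\|Az_T\|^2\ge0$. Since $\|Ax_T\|\le1$,
\begin{equation}\label{eq:ratio}
1-\|Ax_T\|\le1-\|Ax_T\|^2=\frac{D}{\|z_T\|^2}\le\frac{D}{\langle u_1,z_T\rangle^2}.
\end{equation}

\emph{The denominator.} By \eqref{eq:z},
\[
\langle u_1,z_T\rangle=\lambda_1^T\langle u_1,z_0\rangle
+\sum_{t=1}^T\lambda_1^{T-t}r_{t-1}\langle u_1,g_t\rangle,\qquad\lambda_1=\pm1 .
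\]
The first term is a standard Gaussian, so its absolute value is below $1/25$
with probability at most $0.04$. The terms of the sum are centered and
uncorrelated, so the sum has variance $\frac\rho n\sum_{t<T}f(t)\le\omega$. By
Chebyshev's inequality its absolute value exceeds $1/50$ with probability at
most $0.01$. Thus $|\langle u_1,z_T\rangle|\ge1/50$ with probability at least
$0.95$.

\emph{The numerator.} Lemma~\ref{lem:moments} gives $f(t)\le5k$ for
$T/2\le t\le T$. Unroll the last $h=\lfloor T/2\rfloor$ steps of \eqref{eq:rec}
and multiply by $1-a_i$. For $a\in[0,1]$ we have $(1-a)\sum_{j\le h}a^j\le1$,
and hence also $(1-a)a^h\le1/(h+1)\le2/T$. Therefore
\[
(1-a_i)\,m_i(T)\le\frac2T\,m_i(T-h)+\frac{5k\rho}n .
\]
Summing over $i$ yields $\E D\le10k(1/T+\rho)$. By Markov's inequality,
$D\le200k(1/T+\rho)$ with probability at least $0.95$. Substitute both estimates
into \eqref{eq:ratio}.
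\end{proof}

\subsection{Privacy-Preserving Power Iteration}

Figure~\ref{fig:ppi} shows the algorithm of~\cite{HR13}, unchanged. Unless its
test fails, it performs the iteration \eqref{eq:iter} with
\begin{equation}\label{eq:rho}
\rho=\frac{16\,TC\log(1/\delta)}{\epsilon^2\sigma_1^2}.
\end{equation}

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Input:} $A\in\R^{n\times n}$, number of rounds $T$, privacy parameters
$\epsilon,\delta$, threshold $C$.
\begin{enumerate}
\item Set $s^2=16\,TC\log(1/\delta)/(\epsilon^2n)$ and draw $x_0\sim N(0,1/n)^n$.
\item For $t=1,\dots,T$:
\begin{enumerate}
\item Stop with ``fail'' if $\|x_{t-1}\|_\infty^2>C/n$.
\item Draw $g_t\sim N(0,s^2)^n$ and set $x_t'=Ax_{t-1}+g_t$, $\ x_t=x_t'/\|x_t'\|$.
\end{enumerate}
\end{enumerate}
\textbf{Output:} $x_T$.
\end{minipage}}
\caption{The algorithm PPI of Hardt and Roth.}
\label{fig:ppi}
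\end{figure}

\begin{lemma}[Privacy]\label{lem:priv}
For every $T$ and $C$, PPI is $(\epsilon,\delta)$-differentially private.
\end{lemma}

\begin{proof}
The transcript $(x_0,x_1',x_2',\dots)$ determines both the tests and the output.
Run PPI on $A$, and let $A'$ be a neighbor. Put $d_t=(A-A')x_{t-1}$ if $x_t'$ is
computed, and $d_t=0$ otherwise. The test ensures $\|d_t\|^2\le2C/n$. The
log-likelihood ratio of the transcript under $A$ and $A'$ is
$L=\sum_t(2\langle g_t,d_t\rangle+\|d_t\|^2)/(2s^2)$.

Write $\ell=\log(1/\delta)$. Integrating over $g_T,\dots,g_1$ in turn gives, for
$p>0$,
\[
\E e^{pL}\le\exp\Big(p(p+1)\frac{TC}{ns^2}\Big)
=\exp\Big(\frac{p(p+1)\epsilon^2}{16\ell}\Big).
\]
With $p=2\ell/\epsilon$, Markov's inequality shows that
$\Pr\{L>\epsilon\}\le\exp(-2\ell+\ell/4+\epsilon/8)\le\delta$. On the remaining
transcripts the likelihood ratio is at most $e^\epsilon$.
\end{proof}

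\section{Power Iteration and Incoherence}

It remains to see that the test rarely fails.

\begin{lemma}[Small Coordinates]\label{lem:flat}
If $C\ge2\mu(A)\log(20nT)$, then with probability at least $9/10$ the iteration
\eqref{eq:iter} satisfies $\|x_t\|_\infty^2\le C/n$ for all $0\le t<T$.
\end{lemma}

\begin{proof}
Let $S$ be a diagonal matrix of independent uniform signs, independent of the
run. Put $O_t=V$ for even $t$ and $O_t=U$ for odd $t$, and let
$Q_t=O_tSO_t^\top$. Since $A=U\Sigma V^\top=V\Sigma U^\top$, we have
$AQ_{t-1}=Q_tA$. Replacing $x_0$ by $Q_0x_0$ and each $g_t$ by $Q_tg_t$
preserves their joint law, and turns each $x_t$ into $Q_tx_t$. So $x_t$ and
$Q_tx_t$ have the same distribution.

For $t\ge1$, condition on the unit vector $x_t$. The $j$th coordinate of
$Q_tx_t$ is $\sum_iS_{ii}(O_t)_{ji}(O_t^\top x_t)_i$, and the squares of these
coefficients sum to at most $\mu(A)/n$. By Fact~\ref{fact:tail}, its square
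exceeds $C/n$ with probability at most $2e^{-C/(2\mu(A))}\le1/(10nT)$. The same
bound holds for the Gaussian coordinates of $x_0$, because $\mu(A)\ge1$. Take a
union bound over $j$ and $t$.
\end{proof}

The main theorem now follows by substituting the parameters. We make no attempt
to optimize constants.

\begin{theorem}\label{thm:main}
There are absolute constants $K,\Theta$ with the following property. Let
$\beta\in(0,1)$ and $\gamma>0$, and let $A$ be symmetric with
$\sigma_k\le(1-\gamma/2)\sigma_1$. Take
\[
T=\left\lceil K\Big(\frac k\beta+\frac{\log n}\gamma\Big)\right\rceil,
\qquad C\ge2\mu(A)\log(20nT),
\]
and assume that
\begin{equation}\label{eq:signal}
\sigma_1\ge\frac{\Theta\,k\sqrt{C\log(n)\log(1/\delta)}}{\epsilon\gamma\beta}.
\end{equation}
Then with probability at least $8/10$, PPI returns a unit vector $x$ with
$\|Ax\|\ge(1-\beta)\sigma_1$.
\end{theorem}

\begin{proof}
Let $K=2\cdot10^6$. Since $2\le k\le n$ and $\gamma\le2$,
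\begin{equation}\label{eq:T}
\beta\gamma T\le4K(k+\log n)\le8K\min\{k\log n,\ n\}.
\end{equation}
Put $\theta=128K/\Theta^2$. By \eqref{eq:rho}, \eqref{eq:signal} and
\eqref{eq:T},
\[
\rho\le\frac{16\,T\beta^2\gamma^2}{\Theta^2k^2\log n}\le\frac{\theta\beta\gamma}k,
\qquad\text{and so}\qquad
\omega\le\theta(32K+2),\qquad k\rho\le2\theta\beta .
\]
Also $k/T\le\beta/K$ and $T\ge8\log(n)/\gamma$. For large enough $\Theta$ we
thus have $\omega\le10^{-6}$ and $10^6k(1/T+\rho)\le\beta$. The conclusions of
Lemmas~\ref{lem:conv} and~\ref{lem:flat} hold together with probability at least
$8/10$, and in that case PPI passes every test and returns the required vector.
\end{proof}

For comparison, here is the result under the hypotheses
of~\cite[Theorem~4.4]{HR13}.

\begin{corollary}\label{cor:hr}
Let $A,k,\gamma,\beta,T$ be as above. Suppose that $T_0=4\log\sigma_1\ge1$, that
$C_0\ge16\mu(A)\log n$, and that for a large enough absolute constant $\Theta$,
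\begin{equation}\label{eq:hr}
\beta\sigma_1=\frac{\Theta\,T_0\,k\sqrt{C_0\log(n)\log(1/\delta)}}{\epsilon\gamma}.
\end{equation}
Run PPI for $T$ rounds, with $C=C_0$ if $20T\le n^7$ and with $C=T_0C_0$
otherwise. With probability at least $8/10$, the output satisfies
$\|Ax\|\ge\sigma_1-\beta\sigma_1$.
\end{corollary}

\begin{proof}
In both cases $\sqrt C\le T_0\sqrt{C_0}$, so \eqref{eq:signal} holds. If
$20T\le n^7$, then $2\mu(A)\log(20nT)\le C_0$. In general, \eqref{eq:T} and
\eqref{eq:hr} give $20T\le\sigma_1$ for large $\Theta$, so
$2\mu(A)\log(20nT)\le2\mu(A)(\log n+T_0/4)\le T_0C_0$.
\end{proof}

\begin{remark}[On choosing $T$ and $C$]
As in the original theorem, $T$ and $C$ are public inputs, and privacy holds
whatever their values. To obtain Theorem~\ref{thm:informal}, take
$C=2\mu(A)\log(20n\sigma_1)$ and choose $\beta$ so that \eqref{eq:signal} is an
equality. If $\sigma_1<1$ or $\beta\ge1$, the claimed error exceeds $\sigma_1$
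and there is nothing to prove. Otherwise \eqref{eq:T} gives $T\le\sigma_1$, and
Theorem~\ref{thm:main} applies.
\end{remark}

\section{Lower Bound on the Number of Rounds}

This section justifies the change in $T$. It is not used in the proof above.

Fix $\epsilon,\delta$ and any constant $\Theta>0$. Let $n$ be a power of two,
and let the eigenvectors of $A$ be the normalized columns of a Hadamard matrix,
so that $\mu(A)=1$. Take $\gamma=1$ and $C_0=16\log n$, and let $\beta$ and
$\sigma_1\to\infty$ be related by \eqref{eq:hr}. We allow any threshold
$C\le T_0C_0$. Say that PPI \emph{succeeds} if it returns $x$ with
$\|Ax\|\ge(1-\beta)\sigma_1$.

\begin{theorem}\label{thm:lower}
In this setting the following hold.
\begin{enumerate}
\item Let $n\ge4$ be fixed, let $k=3$, and let the eigenvalues be
$\sigma_1\cdot(1,1-4\beta,0,\dots,0)$. If $T=o(1/\beta)$, then PPI succeeds with
probability at most $1/2+o(1)$.
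\item Let $n\to\infty$, $\beta=1/4$ and $k=2$, and let the eigenvalues be
$\sigma_1\cdot(1,\frac12,\dots,\frac12)$. If $T\le\frac14\log n$, then PPI
succeeds with probability $o(1)$.
\end{enumerate}
In both cases the choice $T=\lceil4\log\sigma_1\rceil$ eventually falls within
the stated range.
\end{theorem}

\begin{proof}
The test can only lower the success probability, so we consider
\eqref{eq:iter}. After computing $\rho$ we again scale $\sigma_1$ to $1$.

In the first case $1/\beta$ has order $\sigma_1/\log\sigma_1$, so
\eqref{eq:rho} gives $\rho T\to0$. By \eqref{eq:rec}, $f(t)\le n(1+\rho)^t$.
With $A^T$ denoting the $T$th power, \eqref{eq:z} then gives
\[
\E\|z_T-A^Tz_0\|^2\le\rho\sum_{t<T}f(t)\to0 .
\]
Since $(1-4\beta)^T\to1$, the vector $x_T$ converges in distribution to a
uniform unit vector in the span of $u_1$ and $u_2$. So
$\langle u_2,x_T\rangle^2\ge1/2$ with probability tending to $1/2$. On this
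event, $\|Ax_T\|^2\le1-4\beta+8\beta^2<(1-\beta)^2$ for small $\beta$.

In the second case $\sigma_1/\log\sigma_1$ has order $\log n$. Thus
$\log\sigma_1=O(\log\log n)$, and \eqref{eq:rho} gives $\rho\to0$. By
Chebyshev's inequality, with probability $1-O(T/n)$ we have $\|x_0\|\ge0.9$ and
$\|g_t\|\le0.1$ for all $t\le T$. Then $\|x_t'\|\ge1/3$ in every round, so
\[
|\langle u_1,x_T\rangle|\le3^T\Big(|\langle u_1,x_0\rangle|
+\sum_{t\le T}|\langle u_1,g_t\rangle|\Big).
\]
The right side has expectation at most $3^T(T+1)/\sqrt n=o(1)$. Hence
$\|Ax_T\|\to1/2$ in probability, while success requires $3/4$.
\end{proof}

\section{Conclusions and Open Problems}

The coherence bound for PPI rests on one linear recursion and one symmetry. We
have not revisited the other results of~\cite{HR13}, on rank-$k$ approximation
and on the optimality of $\sqrt{\mu(A)}$. Two questions suggest themselves.
\begin{enumerate}
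\item We lose a factor $k$ by bounding $\|z_T\|$ from below with a single
coordinate. The results of \cite{EN26,GKTY26} indicate that decay should not be
needed at all. Can it be removed from Theorem~\ref{thm:main} with an equally
short proof and no extra logarithm?
\item Does a similar recursion give a short analysis of the block iteration
of~\cite{HP14}?
\end{enumerate}

\end{document}
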